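\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mrs}{\mathcal M^{rs}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\MS}{\mathcal MS_C(n,L)}
\newcommand{\MO}{\mathcal MO_C(n,L)}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Gb}{\overline G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Om}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
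\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stability and holonomy of tangent bundles]{Stability and holonomy of tangent bundles on the moduli spaces of symplectic, orthogonal and principal bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14H60, 53C10}
\keywords{symplectic bundle, orthogonal bundle, Hecke curve, stability, holonomy}

\begin{document}

\begin{abstract}
Choe, Hitching and Hong proved that the moduli spaces of symplectic and orthogonal bundles over a curve have simple tangent bundles, in genus at least four and five respectively. We prove that in every genus $g\ge2$ the tangent bundle and all of its Schur powers are stable. We also prove that the tangent map of the Hecke curves through a generic point is an embedding for $g\ge3$, and that this bound is sharp. Both results hold for principal bundles of every simple type of rank at least two.
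\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g\ge2$, with a line bundle $L$. We write $\MS$ ($n\ge4$) and $\MO$ ($n\ge5$) for the moduli spaces of semistable $L$-valued symplectic and orthogonal bundles of rank $n$. Let $\M$ be a component of one of these, or more generally of a moduli space of principal bundles of simple type and of rank at least two (\S2.1). Let $\M^\circ$ be its smooth locus.

Extending a result of Hwang \cite{H01} for vector bundles, Choe, Hitching and Hong \cite[Theorem 4.5]{CHH} proved that $T(\M^\circ)$ is simple for $\MS$ if $g\ge4$, and for $\MO$ if $g\ge5$. They also proved that the tangent map of the Hecke curves through a generic point is an embedding, under genus bounds which range from $5$ to $14$ \cite[Theorem 5.1, Corollary 5.2]{CHH}. For vector bundles, Hwang and Ramanan \cite{HR04} had obtained the bound $g\ge5$.

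Simplicity follows from slope stability, which Hwang \cite{H00} proved for vector bundles of rank two and odd degree. Recently Wang and Wen \cite{WW} proved stability for connected groups of simple type when $g\ge3$, and for vector bundles with fixed determinant when $g\ge2$. Their argument in genus two uses the action of $\Pic^0(C)[n]$ on vector bundles of rank $n$.

Our purpose is to remove the genus hypothesis from the simplicity theorem, to strengthen its conclusion beyond stability, and to find the exact genus bounds for the embedding. We prove the following.
\begin{itemize}
\item For every $g\ge2$, the bundle $T(\M^\circ)$ is stable and its algebraic holonomy group is the full general linear group. Hence all of its Schur powers, such as $\Sym^mT$ and $\wedge^mT$, are stable and simple (Theorem \ref{main}).
\item The tangent map at a generic point is finite and birational onto its image for $g\ge2$, and is an embedding for $g\ge3$. For $\MO$ with $n\ge7$ it is not an embedding when $g=2$. For $\MS$ with $n\ge6$ and $g=2$, it is an embedding exactly when $\deg L$ is odd (Theorem \ref{tangent}).
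\item The map $\Psi_W$ of \cite[Theorem 5.1]{CHH} is an embedding for a generic symplectic or orthogonal bundle $W$ if and only if $g\ge4$ (Theorem \ref{scroll}).
\end{itemize}

Two difficulties arise in low genus. In \cite{HR04} and \cite{CHH} the tangent map is shown to be an embedding by embedding a larger scroll, and this is impossible for $g=3$. We deform the bundle instead, and find that a section which obstructs the embedding takes its values in very small adjoint orbits. Secondly, as in \cite{H00} and \cite{WW} we test stability on Hecke curves, but for $g=2$ the degree estimates do not exclude subsheaves of small rank. We show that such a subsheaf yields a differential equation on $C$ which has a nilpotent Higgs field among its solutions.

\section{Preliminary results}

This section fixes the setting and describes the Hecke curves.

\begin{notation}
$\PP(V)$ is the space of lines in $V$, and $\pi$ denotes the projection of any fibre bundle over $C$, with vertical tangent bundle $T_\pi$. Killing forms are denoted by $\kappa$. A \emph{generic} point is one outside a proper closed subset, and a \emph{very general} point is one outside countably many such subsets.
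\end{notation}

\subsection{Moduli spaces}
Let $G$ be a connected reductive group and $G_1=[G,G]$, or else let $(G,G_1)=(\mathrm{GO}_n,\mathrm O_n)$. We assume throughout that $\fg=\operatorname{Lie}G_1$ is simple of rank at least two. Fix a $G/G_1$-bundle $Q$. Let $\fM$ be a connected component of the smooth stack of $G$-bundles $E$ with an isomorphism $E/G_1\cong Q$, and let $\M$ be the normal projective moduli space of its semistable points. The groups $\mathrm{GSp}_n$ and $\mathrm{GO}_n$ give $\MS$ and all components of $\MO$.

Let $\Gb$ be the image of $G$ in $\operatorname{Aut}\fg$. For a $\Gb$-variety $Y$ we write $Y_E$ for the associated bundle, and $\ad E=\fg_E$. The stack $\fM$ maps smoothly to the irreducible stack of $\Gb$-bundles of one topological type. We call this the \emph{type} of $\fM$. Put
\[ N=\dim\fg,\qquad d=\dim\M=N(g-1). \]
Let $\Mrs\subset\M^\circ$ be the locus of stable bundles whose automorphisms act trivially on $\ad E$. Its tangent bundle $T$ has fibres $H^1(\ad E)$. The next lemma is standard (cf.\ \cite[Theorem II.6]{F93}); we check that it includes genus two.

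\begin{lemma}\label{big}
The bundles which do not belong to $\Mrs$ have codimension at least two in both $\fM$ and $\M$. Moreover $\Pic(\Mrs)\otimes\mathbb Q\cong\mathbb Q$.
\end{lemma}

\begin{proof}
Every proper subalgebra of $\fg$ has codimension at least two. A bundle which is not stable has a parabolic reduction with $\deg\fp_E\ge0$, and such reductions form a stack of dimension $-\chi(\fp_E)\le(g-1)\dim\fp\le d-2$. The strictly semistable points of $\M$ come from proper Levi subalgebras $\mathfrak l\subset\fp$. They form loci of dimension at most
\[ (g-1)\dim\mathfrak l+\dim\mathfrak z(\mathfrak l)\le d-(2g-3)\dim\fg/\fp\le d-2. \]
A stable bundle with an automorphism acting nontrivially on $\ad E$ reduces to the centralizer of an element $c$ of finite order. Such bundles depend on at most $(g-1)\dim\fg^c\le d-2$ parameters.

It follows that $\Pic(\Mrs)$ injects into $\Pic(\fM)$. Fix $E\in\fM$, and let $\mathcal G$ be the simply connected group scheme over $C$ with Lie algebra $\ad E$. By \cite[Theorems 2 and 3]{He10}, $\mathrm{Bun}_{\mathcal G}$ is connected with Picard group $\mathbb Z$. The map $\mathrm{Bun}_{\mathcal G}\to\fM$ is a finite \'etale cover up to a finite gerbe, so pull-back is injective on $\Pic\otimes\mathbb Q$. Finally, an ample class on $\M$ is nonzero in $\Pic(\Mrs)\otimes\mathbb Q$.
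\end{proof}

A bundle on $\M^\circ$ or $\Mrs$ is called \emph{stable} if its reflexive extension to $\M$ is slope stable. By the lemma this does not depend on the polarization, and it can be tested on $\Mrs$.

\subsection{The adjoint variety}
Let $h$ be the dual Coxeter number of $\fg$. Let $\Om\subset\fg$ be the minimal nilpotent orbit and $X=\PP(\Om)\subset\PP(\fg)$; see \cite{B98}. For $e\in\Om$, an $\mathfrak{sl}_2$-triple $(e,\eta,f)$ gives a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ with
\[ \fg_2=\CC e,\qquad \dim\fg_{\pm1}=2h-4,\qquad T_e\Om=[\fg,e]=\CC\eta\oplus\fg_1\oplus\fg_2 . \]
The variety $X$ has dimension $2h-3$ and anticanonical bundle $\cO(h-1)$, and its contact form is a surjection $T_X\to\cO(1)$. We use three standard facts. The first two are read from the tables of root systems, and the third follows from \cite{D77}.
\begin{itemize}
\item[(F1)] We have $h\ge3$ and $4h-4\le N<2h(h-1)$.
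\item[(F2)] Every proper parabolic subalgebra has codimension at least $h-1$. Equality holds only for the stabilizer of a line or a hyperplane in $\fg=\mathfrak{sl}_h$.
\item[(F3)] The Lie algebra $\fa=\{A\in\End\fg: Ae\in[\fg,e]\text{ for all }e\in\Om\}$ is $\ad\fg\oplus\CC$, except that $\fa=\mathfrak{gl}_n$ for $\fg=\mathfrak{sp}_n=\Sym^2\CC^n$. In particular $\fa$ is stable under transposition with respect to $\kappa$.
\end{itemize}
For a vector $v$ in a $\Gb$-module $V$ put $o(v)=\dim\fg\cdot v$. For a rational section $s$ of $V_E$, let $o(s)$ be the value of $o$ at a generic point of $C$. If $0\ne v\in\fg$, then $o(v)$ is even and at least $2h-2$. By (F2) and the Jordan decomposition, equality holds only if $v\in\Om$, or if $\fg=\mathfrak{sl}_h$ and $v$ is semisimple with an eigenvalue of multiplicity $h-1$.

\subsection{Hecke curves}
A principal part $q$ of $\ad E$ has a class $\delta(q)\in H^1(\ad E)$, whose pairing with $\theta\in H^0(K_C\otimes\ad E)$ is $\sum\Res\kappa(q,\theta)$.

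Let $\gamma=(x,[e])\in X_E$. Choose a coordinate $z$ and a trivialization of $E$ at $x$. The triple $(e/z,\eta,zf)$ defines a homomorphism $\mathrm{SL}_2\to G_1((z))$ which sends a Borel subgroup into $G_1[[z]]$. Regluing $E$ at $x$ by its image gives a family $\{E_t\}_{t\in\PP^1}$, where $E_t$ is glued by $\exp(te/z)$ for finite $t$. This is the \emph{Hecke curve} $R_\gamma$. Its tangent direction at $E$ defines the \emph{tangent map}
\[ \tau_E\colon X_E\dashrightarrow\PP H^1(\ad E),\qquad \gamma\mapsto[\delta(e/z)], \]
which is given by the complete linear system of $\xi=\cO(1)\otimes\pi^*K_C$. For a symplectic or orthogonal bundle $W$, the variety $X_E$ is $\PP(W)$ or $\mathrm{IG}(2,W)$. In these cases we recover the curves of \cite{CCL22} and the maps of \cite[\S4]{CHH}. Put
\[ T_\gamma=\delta\big(\CC ez^{-2}\oplus[\fg,e]z^{-1}\big). \]
This space is spanned by $\delta(e/z)$ and its derivatives with respect to $x$ and $e$. So $\tau_E$ is defined and immersive at $\gamma$ exactly when $\dim T_\gamma=2h-1$.

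\begin{lemma}\label{hecke}
{\rm(1)} If $Z\subset\fM$ is closed of codimension at least two, then $R_\gamma$ misses $Z$ for generic $(E,\gamma)$.

{\rm(2)} If $R_\gamma$ lies in $\Mrs$ and $\dim T_\gamma=2h-1$, then
\[ T|_{R_\gamma}\cong\cO(2)\oplus\cO(1)^{2h-2}\oplus\cO^{d-2h+1}. \]
At $E$, the fibre of $\cO(2)$ is the line $\tau_E(\gamma)$, and the fibre of the positive part is $T_\gamma$.
\end{lemma}

\begin{proof}
Give $z^j\fg_i$ the degree $2j+i$, and let $\Lambda_{\ge m}\subset\fg((z))$ be the lattice of terms of degree at least $m$. The above $\mathrm{SL}_2$ preserves this grading.

(1) The condition is open, so we may fix $x$. The pairs $(E,[e])$ form an $X$-bundle $\mathfrak X\to\fM$. It is the stack of parahoric bundles for the Lie algebra $\fg[[z]]\cap\Lambda_{\ge0}$ at $x$. Adjoining $e/z$ gives the parahoric algebra $\Lambda_{\ge0}$, and the resulting map of stacks $\mathfrak X\to\mathfrak K$ is a $\PP^1$-fibration whose fibres are the Hecke curves. The preimage of $Z$ in $\mathfrak X$ has codimension at least two, so it does not dominate $\mathfrak K$.

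(2) Let $\Lambda_t$ be the lattice of $\ad E_t$ at $x$. The lattice
\[ \Lambda^+=\Lambda_{\ge-1}\oplus z^{-1}\langle e/z,\eta,zf\rangle \]
is stable under $\mathrm{SL}_2$ and contains $\Lambda_0=\fg[[z]]$, with quotient $\CC ez^{-2}\oplus[\fg,e]z^{-1}$. The quotients $\Lambda^+/\Lambda_t$ form a graded homogeneous bundle $\mathcal Q$ on $\PP^1$. In degree $0$ it is the quotient of $\mathfrak{sl}_2$ by the moving Borel subalgebra, which is $\cO(2)$. In degree $-1$ it is $2h-4$ copies of the quotient of $\CC^2$ by the moving line, which is $\cO(1)^{2h-4}$. In degree $-2$ it is the quotient of $\mathfrak{sl}_2$ by the moving nilpotent line, which is $\cO(1)^2$.

Let $\mathcal A\supset\ad E$ be the vector bundle on $C$ defined by $\Lambda^+$. Taking cohomology gives an exact sequence
\[ \mathcal Q\to T|_{R_\gamma}\to H^1(\mathcal A)\otimes\cO\to0, \]
in which the first map has kernel $H^0(\mathcal A)$ on every fibre. At $t=0$ this map is $\delta$, so $H^0(\mathcal A)=0$ by hypothesis. The sequence splits because $H^1(\mathcal Q)=0$.
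\end{proof}

\section{Sections of a generic bundle}

In this section we collect restrictions on the rational sections of bundles associated to a generic $E$. In the symplectic and orthogonal cases we write $\mathfrak{sl}_n=\fg\oplus V'$, where $V'$ consists of the traceless self-adjoint endomorphisms.

\subsection{A vanishing result}
For connected groups, Proposition \ref{vanish} below follows from the vanishing theorem of Wang and Wen \cite[Theorem 1.3]{WW}. We need all components of $\MO$, so we include a proof. Like theirs, it perturbs a bundle with abelian monodromy.

\begin{lemma}\label{flat}
Let $K$ be a compact semisimple group with at most two components. Every topological $K$-bundle on $C$ has a flat structure whose monodromy, for suitable standard generators $a_i,b_i$ of $\pi_1(C)$, is trivial on $a_i$ and $b_i$ for $i\ge2$.
\end{lemma}

\begin{proof}
Choose the generators so that the homomorphism $\pi_1(C)\to\pi_0(K)$ is trivial on all of them except possibly $a_1$. Let $\widetilde S$ be a maximal torus of the universal cover of $K^0$. In the component prescribed by $a_1$, take a representative $a$ of a Coxeter or twisted Coxeter element. It fixes no nonzero vector of $\operatorname{Lie}\widetilde S$ \cite[\S7]{S74}, so $b\mapsto a(b)b^{-1}$ is surjective on $\widetilde S$. Hence every element of $\pi_1(K^0)\subset\widetilde S$ is the commutator of $a$ with some $b$. Bundles with the same homomorphism to $\pi_0(K)$ differ by an element of $\pi_1(K^0)$ used to attach the $2$-cell, so they all arise from such pairs $(a,b)$.
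\end{proof}

\begin{proposition}\label{vanish}
Let $V=\fg$, or let $V=\mathfrak{sl}_n$ in the symplectic and orthogonal cases. Then $H^0(V_E(P))=0$ for generic $E$ and a generic effective divisor $P$ of degree $g-1$.
\end{proposition}

\begin{proof}
It suffices to find one such $\Gb$-bundle of the given type. Let $K$ be a maximal compact subgroup of $\Gb$, and let $a,b\in K$ be the commuting pair given by Lemma \ref{flat}. Let $S$ be a maximal torus of their centralizer. Change the image of $a_2$ to a topological generator of $S$, which does not change the type. We get a flat bundle $E_0$ with abelian monodromy group $\Gamma$, and $\fg^\Gamma$ is the complexification $\fs$ of $\operatorname{Lie}S$.

The Lie algebra $V^\Gamma$ is abelian. Indeed $\fs$ is central in it, and for $v,w\in(V')^\Gamma$ the element $[v,w]\in\fs$ is orthogonal to $\fs$, hence zero. Since $V^\Gamma$ is spanned by elements of the compact form of $V$, it is toral, and its elements have only finitely many different centralizers. As $V^{\fg}=0$, a generic $u\in\operatorname{Lie}K$ commutes with no nonzero element of $V^\Gamma$. The form $\kappa([u,v],[u,w])$ is then definite on the real points of $V^\Gamma$, so it is nondegenerate on $V^\Gamma$.

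The bundle $V_{E_0}$ is the sum of $V^\Gamma\otimes\cO_C$ and nontrivial line bundles of degree zero. No nontrivial translation preserves the theta divisor, so $H^0(V_{E_0}(P))=V^\Gamma$ for generic $P$. We may assume that the holomorphic one-form $\omega$ vanishing on $P$ has a simple zero at a point $p\in P$.

Reglue $E_0$ at $p$ by $\exp(\varepsilon u/z)$, and suppose that the vanishing fails for all $\varepsilon$. Then there is a series $s=s_0+\varepsilon s_1+\cdots$ of sections of $V_{E_0}(P)$ over $C\setminus p$, with $s_0\ne0$, such that $\exp(\varepsilon\ad u/z)s$ has at most a simple pole at $p$. The terms of order $0$ and $1$ in $\varepsilon$ give $s_0,s_1\in V^\Gamma$. The term of order $2$ gives
\[ s_2=-\tfrac12[u,[u,s_0]]z^{-2}+O(z^{-1}). \]
For $w\in V^\Gamma$ the form $\kappa(s_2,w)\omega$ has no pole outside $p$. The residue theorem gives $\kappa([u,s_0],[u,w])=0$ for all such $w$, a contradiction.
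\end{proof}

In particular, for generic $E$ and generic points $p_i$ with coordinates $z_i$, we have an isomorphism
\begin{equation}\label{iso}
\delta\colon\bigoplus_{i=1}^{g-1}(\ad E)_{p_i}z_i^{-1}\ \xrightarrow{\ \sim\ }\ H^1(\ad E).
\end{equation}
Since $X$ spans $\PP(\fg)$, the image of $\tau_E$ is nondegenerate.

\subsection{Sections with small orbits}
The following lemma is the usual source of bounds for Segre invariants.

\begin{lemma}\label{sections}
Let $Y$ be a smooth projective $\Gb$-variety, and let $E$ be very general. If $\sigma$ is a section of $Y_E$ whose generic value lies in an open orbit, then $H^1(\sigma^*T_\pi)=0$. In particular $\deg\sigma^*T_\pi\ge(g-1)\dim Y$.
\end{lemma}

\begin{proof}
The pairs $(E,\sigma)$ form countably many algebraic families. By generic smoothness, $\sigma$ extends to every first order deformation of $E$. This says that $H^1(\ad E)\to H^1(\sigma^*T_\pi)$ is zero. The map is also surjective, since $\ad E\to\sigma^*T_\pi$ has torsion cokernel.
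\end{proof}

Part (1) of the next statement is a special case of the very stability of a generic bundle, which goes back to Laumon \cite{L88}.

\begin{corollary}\label{small}
Let $E$ be very general.

{\rm(1)} No section of $K_C\otimes\ad E$ has its generic value in $\Om$.

{\rm(2)} Suppose that $s\in H^0(\ad E(D))$, where $D$ is effective of degree $m\le2$, and that $o(s)=2h-2$. Then $g=m=2$.

{\rm(3)} For very general $(x,[e])\in X_E$, no section as in {\rm(2)} has a simple pole at $x$ with residue $e$.
\end{corollary}

\begin{proof}
(1) Such a section defines a section $\sigma$ of $X_E$, and $H^1(\sigma^*\cO(1))\ne0$ by Serre duality. But $\sigma^*\cO(1)$ is a quotient of $\sigma^*T_\pi$.

(2) If the generic value of $s$ is in $\Om$, then $s$ defines a section $\sigma$ of $X_E$ with $\deg\sigma^*\cO(1)\le m$. By Lemma \ref{sections},
\[ 0\le h^0(\sigma^*T_\pi)\le m(h-1)-(g-1)(2h-3). \]
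Otherwise $\fg=\mathfrak{sl}_h$, and $s$ has an eigenvalue $\lambda$ of multiplicity $h-1$. Extend the action of $\operatorname{Aut}\fg$ to $\mathfrak{gl}_h$, with $v\mapsto-v^t$ as an outer automorphism. Let $Y=\PP^{h-1}\times\PP^{h-1}\subset\PP(\mathfrak{gl}_h)$ be the variety of matrices of rank one; it contains $X$. Then $s-\lambda$ is a section of $(\mathfrak{gl}_h)_E(D)$ and defines a section $\sigma$ of $Y_E$, generically in the open orbit $Y\setminus X$. So
\[ 0\le h^0(\sigma^*T_\pi)\le mh-(g-1)(2h-2). \]
Since $h\ge3$, both cases give $g=m=2$ and $h^0(\sigma^*T_\pi)\le2$.

(3) The curves $\sigma(C)$ therefore sweep out countably many subvarieties of dimension at most $3$, whereas $\dim X_E\ge4$. If $s$ has a simple pole at $x$ with residue $e\in\Om$, then $\sigma(x)=[e]$. In the second case this holds because $\lambda$ has no pole at $x$, as $e$ is nilpotent.
\end{proof}

\subsection{Deformation of sections}\label{deform}
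Suppose that an irreducible algebraic family of triples $(E,D,s)$, with $D\in C^{(m)}$ and $0\ne s\in H^0(V_E(D))$, dominates $\fM$. By generic smoothness, $(D,s)$ can be chosen to depend holomorphically on $E$ in an analytic open subset of a chart of $\fM$. Choose a very general $E$ in this subset, and then a generic divisor $P=p_1+\dots+p_{g-1}$.

For $u=(u_i)\in\fg^{g-1}$, let $E_u$ be obtained by regluing $E$ by $\exp(u_i/z_i)$ at each $p_i$. Thus $E_u=E$ outside $P$. For small $u$ we get divisors $D_u$ and sections $s_u$, with $s_0=s$. Near $p_i$, the section $s_u$ is the image of a holomorphic section under $\exp(u_i/z_i)$. Write $\dot s_u$ for the derivative at $0$ in the direction $u$. Then
\begin{equation}\label{pole}
\dot s_u=\frac{u_i\cdot s(p_i)}{z_i}+\text{holomorphic}\qquad\text{near }p_i .
\end{equation}
These principal parts along $P$ fill a space of dimension $(g-1)o(s)$.

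Let $\mathcal P_m$ be the total space of the vector bundle on $C^{(m)}$ with fibres $H^0(\ad E(D)|_D)$.

\begin{lemma}\label{key}
Let $V=\fg$. Suppose that the principal parts $q(u)$ of $s_u$ along $D_u$ lie in a subvariety $\Sigma\subset\mathcal P_m$ which is stable under scaling. Then
\[ (g-1)\,o(s)\le\dim\Sigma-1. \]
\end{lemma}

\begin{proof}
For $\theta\in H^0(K_C\otimes\ad E)$, the residue theorem gives
\[ \langle\delta(q(u)),\theta\rangle=-\sum_i\Res_{p_i}\kappa(s_u,\theta). \]
By \eqref{pole} and \eqref{iso}, the differential of $\delta\circ q$ at $0$ has rank $(g-1)o(s)$. The map $(u,c)\mapsto cq(u)$ takes values in $\Sigma$, so its differential at $(0,1)$ has rank at most $\dim\Sigma$. Its derivative in $c$ is nonzero, because $H^0(\ad E)=0$. This derivative is killed by the differential of $\delta\colon\mathcal P_m\to H^1(\ad E)$, because $\delta(q(0))=0$. The inequality follows.
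\end{proof}

\section{Sharp genus bounds for the tangent map}

We now determine when the tangent map is an embedding. We do the same for the maps of scrolls
\[ \Phi_E\colon\PP(\ad E)\dashrightarrow\PP H^1(\ad E),\qquad \Psi_W\colon\PP(\End_0W)\dashrightarrow\PP H^1(\End_0W) \]
given by $\cO(1)\otimes\pi^*K_C$, where $W$ is symplectic or orthogonal.

\begin{theorem}\label{tangent}
Let $E\in\M$ be generic.

{\rm(1)} If $g\ge3$, then $\tau_E$ is an embedding.

{\rm(2)} If $g=2$, then $\tau_E$ is a finite morphism, birational onto its image.

{\rm(3)} If $g=2$, then $\tau_E$ is not an embedding when the type of $\fM$ is trivial, nor when $\fg$ is outside the series $A$ and $C$.

{\rm(4)} If $g=2$ and $\M=\MS$ with $n\ge6$ and $\deg L$ odd, then $\tau_E$ is an embedding.
\end{theorem}

\begin{corollary}
For $\MO$ with $n\ge7$, the tangent map at a generic point of any component is an embedding if and only if $g\ge3$. For $\MS$ with $n\ge6$, it is an embedding if and only if $g\ge3$ or $\deg L$ is odd. \qed
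\end{corollary}

\begin{theorem}\label{scroll}
For a generic bundle, each of $\Phi_E$ and $\Psi_W$ is an embedding if and only if $g\ge4$.
\end{theorem}

All these properties are constructible in $E$. So each of them either holds for generic $E$ or fails for generic $E$.

\subsection{Genus at least three}
\begin{proof}[Proof of Theorem \ref{tangent} (1)]
Let $\zeta\subset X_E$ be a subscheme of length two, and let $D\in C^{(2)}$ be its image as a cycle. The restriction $H^0(K_C\otimes\ad E|_D)\to H^0(\xi|_\zeta)$ is surjective, so its dual defines a plane $\langle\zeta\rangle$ in the fibre of $\mathcal P_2$ over $D$. The map $\tau_E$ is an embedding exactly when $\delta$ is injective on every $\langle\zeta\rangle$. The union $\Sigma$ of these planes has dimension at most $2\dim X_E+2=4h-2$.

Suppose that $\tau_E$ is not an embedding for generic $E$. Then there is a nonzero $s\in H^0(\ad E(D))$ with principal part in some $\langle\zeta\rangle$, and \S\ref{deform} applies. The varieties $\Sigma$ for $E_u$ and $E$ agree away from $P$. So Lemma \ref{key} gives, for any $g\ge2$,
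\begin{equation}\label{orbit}
(g-1)\,o(s)\le4h-3 .
\end{equation}
If $g\ge3$, this forces $o(s)=2h-2$, contrary to Corollary \ref{small} (2).
\end{proof}

\subsection{Genus two}
\begin{proof}[Proof of Theorem \ref{tangent} (2)]
A base point of $\tau_E$ gives $s\in H^0(\ad E(x))$ with residue in $\Om$. Such principal parts form a cone of dimension $2h-1$. Lemma \ref{key} gives $o(s)=2h-2$, contrary to Corollary \ref{small} (2). So $\tau_E$ is a morphism. It is finite, since $\xi$ is ample by the semistability of $\ad E$.

Suppose that $\tau_E$ is not birational onto its image. By \eqref{iso} it is injective on a generic fibre of $\pi$. So for generic $(E,x,e)$ there are $y\ne x$ and $s\in H^0(\ad E(x+y))$, with residue $e$ at $x$ and with residue in $\Om$ at $y$. On an analytic open set of triples $(E,x,e)$ we can choose $(y,s)$ holomorphically. Take a triple in this set with $E$ very general and $(x,[e])$ very general in $X_E$. Deform $E$ as in \S\ref{deform}, keeping $(x,e)$ fixed. The principal parts now lie in a cone of dimension $1+(2h-1)$. Hence $o(s)\le2h-1$, and so $o(s)=2h-2$. This contradicts Corollary \ref{small} (3).
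\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent} (3)]
It suffices to find one $\Gb$-bundle of the given type with a section $\sigma$ of $X_E$ such that $\deg\sigma^*\cO(1)=2$ and $H^1(\sigma^*T_\pi)=0$. Indeed $\sigma$ then deforms to the generic bundle, and $\sigma^*\xi$ has degree $4$, so it is not very ample on a curve of genus two.

Let $G_0\subset\Gb$ be the centralizer of $\eta$. A $G_0$-bundle $E$ gives a section $\sigma$ with
\[ \sigma^*\cO(1)=(\fg_{-2})_E,\qquad \sigma^*T_\pi=(\fg_{-1})_E\oplus(\fg_{-2})_E . \]
We look for one such that $(\fg_{-2})_E$ has degree two and $(\fg_{-1})_E$ is a sum of line bundles of degree one. Twisting it through the central cocharacter $\eta$ by a generic line bundle of degree zero then kills $H^1(\sigma^*T_\pi)$.

For the trivial type, take the bundle induced through the coroot $\eta$ from a line bundle of degree $-1$.

Now let $\fg$ be outside the series $A$ and $C$, and let the type be arbitrary. Then $X$ is simply connected and contains a line, so $X_E$ has continuous sections of every degree. A section of degree two gives a topological $G_0$-bundle $E$. The bundle $(\fg_{-1})_E$ has slope one, since it carries a symplectic form with values in $(\fg_{-2})_E$.

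Here $\fg_0=\CC\eta\oplus[\fg_0,\fg_0]$, so the image of $G_0$ in $\mathrm{PGL}(\fg_{-1})$ is semisimple with at most two components. Give the bundle associated to this image the flat structure of Lemma \ref{flat}, and lift its holomorphic structure to $E$. Then $\PP((\fg_{-1})_E)$ is flat, with monodromy generated by two projective unitary transformations. The commutator of their unitary lifts is $\exp(\pm2\pi i\mu)$, where $\mu=1$ is the slope. So the lifts are simultaneously diagonalizable, and $(\fg_{-1})_E$ is a sum of line bundles of degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent} (4)]
Write $n=2r$, so that $h=r+1$. We may assume that $\deg L=1$, so that $\deg W=r$. If the assertion fails, then a very general $W$ has a section $s\ne0$ with principal part in some $\langle\zeta\rangle$, and $o(s)\le4r$ by \eqref{orbit}. The kernel of $W^*\to\pi_*\cO_\zeta(1)$ has colength at most two, and its contraction with $s$ has no pole. Thus $s$, as a rational endomorphism of $W\cong W^*\otimes L$, is regular on a subsheaf of colength at most two. In particular $\det s$ has at most two poles. Moreover, if $a$ is a constant and $s-a$ has kernel $U'$ and saturated image $U$, then
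\begin{equation}\label{degs}
\deg U+\deg U'\ge r-2 .
\end{equation}

We list the nonzero $v\in\mathfrak{sp}_{2r}$ with $o(v)\le4r$. Suppose that $v$ has $2j>0$ nonzero eigenvalues, counted with multiplicity. Its centralizer lies in $\mathfrak{gl}_j\times\mathfrak{sp}_{2r-2j}$, which has codimension $j(4r-3j+1)$. This leaves only $j=1$ and $j=r=3$, and in both cases $v$ must be central in this subalgebra. Suppose next that $v$ is nilpotent of rank at least three. The closure of its orbit contains the orbit of Jordan type $(2^3,1^{2r-6})$, which has dimension $6r-6$. So $r=3$ and $v$ has type $(2^3)$. There are therefore two cases.

\emph{Case 1: $s$ has rank $\rho\le2$.} Take $a=0$ in \eqref{degs}. Then $U'=U^\perp$ has degree $r-\rho+\deg U$, and so $\deg U\ge0$. The subbundle $U$ defines a section of $Y_E$, where $Y$ is $\PP^{2r-1}$, $\mathrm{IG}(2,2r)$ or $\mathrm{Gr}(2,2r)$, according as $U$ is a line, an isotropic plane or a generically nondegenerate plane. Lemma \ref{sections} gives respectively
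\begin{gather*}
r-2r\deg U\ge2r-1,\qquad (2r-1)(1-\deg U)\ge4r-5,\\
2r(1-\deg U)\ge4r-4 .
\end{gather*}
Each of these fails for $r\ge3$.

\emph{Case 2: $r=3$, $s^2=a^2$ is scalar, and $s-a$ has Lagrangian kernel and image.} The rational function $a^2$ is constant, since its cube $-\det s$ has at most two poles. For a Lagrangian subbundle $U$, Lemma \ref{sections} gives $6-4\deg U\ge6$. So $\deg U\le0$ and $\deg U'\le0$, contrary to \eqref{degs}.
\end{proof}

\subsection{The scrolls}
\begin{proof}[Proof of Theorem \ref{scroll}]
As in \cite[\S5]{CHH}, the map of $\PP(V_E)$ is an embedding if and only if $H^0(V_E(D))=0$ for all $D\in C^{(2)}$. For $g=2$ this fails by Riemann--Roch. For $g=3$, the line bundles $\mathcal L\in\Pic^2(C)$ with $H^0(V_E\otimes\mathcal L)\ne0$ form an ample divisor or all of $\Pic^2(C)$. This locus meets the image of $C^{(2)}$, so the vanishing fails again.

Let $g\ge4$. It suffices to prove the vanishing for $V=\fg$ and for $V=V'$. For $v\in\fg$, let $k(v)$ be the dimension of the centre of the centralizer of its semisimple part. For $v\in V'$, let $k(v)+1$ be the number of distinct eigenvalues. The locus $Z\subset V$ with given values $o$ and $k$ has an image of dimension at most $k$ in the invariant-theoretic quotient. Each fibre of the quotient map contains finitely many orbits \cite{KR71}. Hence $\dim Z\le o+k$.

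We claim that
\begin{equation}\label{ok}
o(v)>2k(v)+1\qquad\text{for }v\ne0 .
\end{equation}
This is clear for $k=0$, since $o\ge2$. Let $k\ge1$. The stabilizer of $v$ lies in that of its semisimple part. For $V=\fg$, the roots outside this Levi subalgebra include $k$ simple roots, the highest root, and their negatives. For $V=V'$ we have $o\ge\sum_{i<j}n_in_j$, where the $n_i$ are the multiplicities of the eigenvalues. In the symplectic case the $n_i$ are even, so the sum is at least $4k$. In the orthogonal case it is at least $k(2n-k-1)/2$, which exceeds $2k+1$ because $n\ge\max(5,k+1)$. This proves \eqref{ok}.

Suppose that a generic $E$ has a nonzero section $s$ of some $V_E(D)$, and apply \S\ref{deform}. Let $Z$ be the locus containing the generic value of the family. We may assume that $o(s)=o$. The directions $u$ in which $D_u$ is constant to first order have codimension at most two, and for these $\dot s_u\in H^0(V_E(D+P))$. By \eqref{pole}, these sections together with $s$ span a space of dimension at least $(g-1)o-1$.

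For generic $p\in C$, the map $(u,c)\mapsto cs_u(p)$ takes values in the closure of $Z$. So our sections generate a subbundle $B\subset V_E$ of rank at most $o+k$. Proposition \ref{vanish} gives $H^0(B(P))=0$, and hence
\[ (g-1)o-1\le h^0(B(P+D))\le2(o+k). \]
For $g\ge4$ this contradicts \eqref{ok}.
\end{proof}

\begin{remark}
By Theorem \ref{tangent} (3), the bound $g\ge3$ is sharp for every $\fg$. We have not decided whether $\tau_E$ is an embedding in genus two for the nontrivial types with $\fg=\mathfrak{sl}_h$ or $\mathfrak{sp}_4$. Among symplectic and orthogonal bundles, this concerns only symplectic rank $4$ and orthogonal ranks $5$ and $6$.
\end{remark}

\section{Stability and holonomy of the tangent bundle}

We recall the result of Balaji and Koll\'ar \cite[Theorem 20]{BK08}. A stable reflexive sheaf on a normal projective variety has a reductive \emph{holonomy group}. It is the Zariski closure of the Narasimhan--Seshadri representation of the restriction to a very general complete intersection curve of large degree. Over the locus where the variety is smooth and the sheaf is locally free, the structure group reduces to the holonomy group.

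\begin{theorem}\label{main}
For every $g\ge2$, the tangent bundle $T(\M^\circ)$ is stable and its holonomy group is $\GL_d$. The bundle associated to $T(\M^\circ)$ by any irreducible representation of $\GL_d$ is stable.
\end{theorem}

\begin{corollary}
Let $g\ge2$. On the smooth locus of $\MS$ with $n\ge4$, or of any component of $\MO$ with $n\ge5$, the tangent bundle and all of its nonzero Schur powers are simple. \qed
\end{corollary}

The proof occupies the rest of the section.

\subsection{Subspaces of a simple Lie algebra}
For a subspace $U\subset\fg$, let $\varphi(U)$ be the dimension of $U\cap[\fg,e]$ for generic $e\in\Om$. Fix a Borel subalgebra $\mathfrak b=\mathfrak t\oplus\mathfrak n$, with opposite $\mathfrak b^-$. In this subsection $\eta$ is the coroot of the highest root, and $f$ is a lowest root vector. Let $\fp_\alpha$ be the maximal parabolic subalgebra attached to a simple root $\alpha$, and $\fu_\alpha$ its nilradical. A $\mathfrak b$-stable subspace which contains $\fg_\alpha$ contains $\fu_\alpha$.

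\begin{lemma}\label{meet}
If $\varphi(U)\ge1$, then $\varphi(U)+1<2h\dim U/N$.
\end{lemma}

\begin{proof}
Put $\Delta(U)=2h\dim U/N-\varphi(U)$. We must show that $\Delta(U)>1$. The function $\varphi$ is invariant and upper semicontinuous on the Grassmannian. By the Borel fixed point theorem we may assume that $U$ is $\mathfrak b$-stable. The Borel orbit of $[f]$ is open in $X$, so for such subspaces
\[ \varphi(U)=\dim U\cap(\CC\eta\oplus\fg_{-1}\oplus\fg_{-2}). \]
Hence $U$ contains $\eta$, or $f$, or a root vector in $\fg_{-1}$. Applying $\mathfrak n$, we find in each case that $U\supset\fg_\alpha$ for a simple root with $\alpha(\eta)=1$. So $U\supset\fu_\alpha$.

We show that $\Delta>1$ on all subspaces containing $\fu_\alpha$. From the definition of $\varphi$,
\[ \Delta(U+U')+\Delta(U\cap U')\le\Delta(U)+\Delta(U'). \]
Thus the subspaces containing $\fu_\alpha$ on which $\Delta$ is minimal are closed under sums. The largest of them is $\fp_\alpha$-stable. So we may assume that $U$ is $\fp_\alpha$-stable. If $\varphi(U)=0$, then $\dim U\ge h-1$ by (F2), and (F1) gives $\Delta(U)>1$. Also $\Delta(\fg)=2$. It remains to treat $U\ne\fg$ with $\varphi(U)\ge1$.

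Suppose that $\fg$ is not in the series $A$. Then $\fp_\alpha=\fg_{\ge0}$, the $\fg_0$-module $\fg_{-1}$ is irreducible, and $[\fg_1,\fg_{-1}]=\fg_0$. If $U\subset\fp_\alpha$, then $\eta\in U$, $\varphi(U)=1$ and $\dim U\ge2h-2$, so $\Delta(U)>1$ by (F1). Otherwise $U=\fg_{\ge-1}$ and $\Delta(U)=3-2h/N>1$.

Suppose that $\fg=\mathfrak{sl}_h$. Then $\fp_\alpha$ is the stabilizer of a line or a hyperplane, and $U$ is the sum of $\fu_\alpha$ and an ideal of the Levi factor $\CC\oplus\mathfrak{sl}_{h-1}$. Since $\eta$ is not central in this factor and $\varphi(U)\ge1$, the ideal contains $\mathfrak{sl}_{h-1}$. Then $\dim U\ge h^2-h-1>N/2$ and $\varphi(U)\le\varphi(\fp_\alpha)=h-1$. So $\Delta(U)>1$.
\end{proof}

\begin{lemma}\label{lift}
Let $\dim U<h-1$. Let $A\colon\fg\to\fg/U$ be a linear map such that $Ae$ lies in the image of $[\fg,e]$ for generic $e\in\Om$. Then $A$ lifts to an element of $\fa$.
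\end{lemma}

\begin{proof}
We first show that $Z=\{[e]\in X:U\cap[\fg,e]\ne0\}$ has codimension at least two. Its dimension can only grow when $U$ is specialized, so for this claim we may assume that $U$ is $\mathfrak b$-stable. By (F2), $U$ contains no simple root vector. It therefore meets $\mathfrak t$ trivially and contains no negative root vector. Thus $U\subset[\mathfrak n,\mathfrak n]$. The Borel orbits of codimension at most one in $X$ pass through $[f]$ or through points $[s_\alpha f]$, where $s_\alpha$ is a simple reflection. We have $[\fg,f]\subset\mathfrak b^-$ and $[\fg,s_\alpha f]\subset\mathfrak b^-\oplus\fg_\alpha$. So these orbits miss $Z$.

Let $\mathcal N$ be the bundle on $X$ with fibres $\fg/[\fg,e]$. Any lift $\widetilde A\in\End\fg$ of $A$ gives a section of $\mathcal N(1)$. Outside $Z$ this section lies in the subbundle $U\otimes\cO(1)$. By Hartogs' theorem it comes from an element $A'$ of $H^0(X,U\otimes\cO(1))=\Hom(\fg,U)$. Then $\widetilde A-A'$ belongs to $\fa$ and lifts $A$.
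\end{proof}

\subsection{Subspaces of the tangent space}
\begin{proposition}\label{estimate}
Let $E$ be very general, and let $F\subset H^1(\ad E)$ be any subspace of dimension $k$ with $0<k<d$. Then for generic $\gamma\in X_E$,
\[ \tau_E(\gamma)\notin\PP(F)\qquad\text{and}\qquad\dim(F\cap T_\gamma)<\frac{2hk}{d}. \]
\end{proposition}

\begin{proof}
The first assertion is the nondegeneracy noted after \eqref{iso}. Suppose that the second fails. Put
\[ F_x=\{v\in(\ad E)_x:\delta(v/z)\in F\}, \]
and let $a$ be its dimension for generic $x$. By \eqref{iso} we have $(g-1)a\le k$, that is, $a/N\le k/d$. By Theorem \ref{tangent}, $\dim T_\gamma=2h-1$ for generic $\gamma=(x,[e])$. Therefore
\[ \frac{2ha}{N}\le\frac{2hk}{d}\le\dim(F\cap T_\gamma)\le\varphi(F_x)+1 . \]
Lemma \ref{meet} forces $\varphi(F_x)=0$. Hence $k\le d/2h$, and $F$ contains a vector $\delta(ez^{-2}-vz^{-1})$ with $v\in[\fg,e]$.

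Let $B\subset H^0(K_C\otimes\ad E)$ be the annihilator of $F$. Trivialize $E$ and $K_C$ over a small generic coordinate disc, and regard elements of $B$ as $\fg$-valued functions there. We have shown that for generic $(x,e)$ there is $v\in[\fg,e]$ with
\begin{equation}\label{derivative}
\kappa(\theta'(x),e)=\kappa(\theta(x),v)\qquad\text{for all }\theta\in B .
\end{equation}
Since $\Om$ spans $\fg$, the equation $\theta(x)=0$ implies $\theta'(x)=0$.

The kernels of the evaluation maps $B\to\fg$ form a subbundle of the trivial bundle with fibre $B$. If $x\mapsto\theta_x$ is a local section of it, then differentiating $\theta_x(x)=0$ shows that $\partial_x\theta_x$ is again a section. So this subbundle is constant, and hence zero. Evaluation at $x$ thus identifies $B$ with $F_x^\perp\subset\fg$, and $d-k=N-a$. As $k\le d/6$, we conclude that $g=2$ and $d=N$. By (F1),
\[ a=k\le N/2h<h-1 . \]

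Define $A_x\colon\fg\to\fg/F_x$ by
\[ \kappa(\theta(x),A_xw)=\kappa(\theta'(x),w)\qquad(\theta\in B,\ w\in\fg). \]
By \eqref{derivative} and Lemma \ref{lift}, $A_x$ lifts to an element $\widetilde A_x\in\fa$. On a smaller disc we can choose the lift holomorphically in $x$. Every $\theta\in B$ then satisfies
\[ \theta'(x)=\widetilde A_x^{\,t}\,\theta(x). \]
By (F3) we have $\widetilde A_x^{\,t}\in\fa$, so the flow of this equation preserves $\Om$. Fix a point $x_0$ of the disc. The linear space $\PP(F_{x_0}^\perp)$ has codimension $k\le\dim X$, so it meets $X$. Hence some $\theta\in B$ has $\theta(x_0)\in\Om$, and then $\theta$ takes values in $\Om$ on the whole disc. This contradicts Corollary \ref{small} (1).
\end{proof}

\subsection{Proof of the theorem}
The holonomy part of the argument adapts the method used by Hwang and Mok \cite{HM97} for reductive $G$-structures on uniruled manifolds.

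\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal F\subset T$ be a saturated subsheaf of rank $k$ on $\Mrs$, with $0<k<d$. It is a subbundle outside codimension two. Take $E$ very general and $\gamma\in X_E$ generic. By Lemmas \ref{big} and \ref{hecke} (1), the curve $R=R_\gamma$ lies in the part of $\Mrs$ where $\mathcal F$ is a subbundle. By Theorem \ref{tangent}, $T|_R$ splits as in Lemma \ref{hecke} (2). In particular $\deg T|_R=2h$.

Filter $\mathcal F|_R$ by its intersections with $\cO(2)$ and with the positive part of $T|_R$. If these have ranks $r_2\le r_1$, then $\deg\mathcal F|_R\le2r_2+(r_1-r_2)$. The ranks are at most the dimensions of the corresponding intersections in the fibre at $E$. Proposition \ref{estimate} gives $r_2=0$ and $r_1<2hk/d$, so
\[ \frac{\deg\mathcal F|_R}{k}<\frac{2h}{d}=\frac{\deg T|_R}{d}. \]
By Lemma \ref{big}, the degree on $R$ is a positive multiple of the degree with respect to any polarization. Thus $T$ is stable.

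Let $S\subset\GL(H^1(\ad E))$ be the identity component of the holonomy group, and $\fs$ its Lie algebra. The structure group of $T|_R$ reduces to $S$, since $\PP^1$ is simply connected. By Grothendieck's theorem \cite{G57} it reduces further to a one-parameter subgroup $\nu$ of $S$. The weights of $\nu$ on $H^1(\ad E)$ are $2,1,0$, with multiplicities $1$, $2h-2$, $d-2h+1$. The line of weight $2$ is $\tau_E(\gamma)$, and the positive weight spaces span $T_\gamma$.

Fix a decomposition of $H^1(\ad E)$ into irreducible $S$-modules. A weight space of dimension one lies in one of the summands. The variety $\mathcal C=\tau_E(X_E)$ is irreducible and nondegenerate, so there is only one summand. The point $\tau_E(\gamma)$ is fixed by the parabolic subgroup of $S$ defined by $\nu$. Hence $\mathcal C$ is contained in the unique closed $S$-orbit $Y\subset\PP H^1(\ad E)$.

Now $Y$ is rational, while $\mathcal C$ is birational to $X_E$, which dominates $C$. So $\dim Y>\dim\mathcal C=2h-2$. It follows that $\fs$ does not map the line $\tau_E(\gamma)$ into $T_\gamma$, and so $\fs$ contains a nonzero element of $\nu$-weight $-2$. This element kills the spaces of weight $0$ and $1$, so it has rank one.

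An irreducible subalgebra of $\mathfrak{gl}_d$ which contains an element of rank one is $\mathfrak{gl}_d$, $\mathfrak{sl}_d$, $\mathfrak{sp}_d$ or $\mathfrak{sp}_d\oplus\CC$ \cite{GQS67}. In the last two cases the largest and smallest weights of $\nu$ would have equal multiplicities. But $d-2h+1\ge2h-3\ge3$ by (F1). Since $\det\nu$ is nontrivial, we conclude that $S=\GL_d$.

Finally, on a very general complete intersection curve of large degree, the Narasimhan--Seshadri representation of $T$ has Zariski dense image in $\GL_d$. Its composition with an irreducible representation of $\GL_d$ is therefore irreducible. The associated bundle is stable on such curves, and hence on $\M^\circ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK08} V. Balaji and J. Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 183--211.

\bibitem{B98} A. Beauville, \emph{Fano contact manifolds and nilpotent orbits}, Comment. Math. Helv. \textbf{73} (1998), 566--583.

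\bibitem{CCL22} I. Choe, K. Chung, and S. Lee, \emph{Minimal rational curves on the moduli spaces of symplectic and orthogonal bundles}, J. Lond. Math. Soc. (2) \textbf{105} (2022), 543--564.

\bibitem{CHH} I. Choe, G. H. Hitching, and J. Hong, \emph{Simplicity of tangent bundles on the moduli spaces of symplectic and orthogonal bundles over a curve}, arXiv:2211.02439 (2022).

\bibitem{D77} M. Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{F93} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem{G57} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. \textbf{79} (1957), 121--138.

\bibitem{GQS67} V. Guillemin, D. Quillen, and S. Sternberg, \emph{The classification of the irreducible complex algebras of infinite type}, J. Analyse Math. \textbf{18} (1967), 107--112.

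\bibitem{He10} J. Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. \textbf{347} (2010), 499--528.

\bibitem{H00} J.-M. Hwang, \emph{Tangent vectors to Hecke curves on the moduli space of rank 2 bundles over an algebraic curve}, Duke Math. J. \textbf{101} (2000), 179--187.

\bibitem{H01} J.-M. Hwang, \emph{Hecke curves on the moduli space of vector bundles over an algebraic curve}, Algebraic geometry in East Asia (Kyoto, 2001), World Sci. Publ., 2002, pp.~155--164.

\bibitem{HM97} J.-M. Hwang and N. Mok, \emph{Uniruled projective manifolds with irreducible reductive $G$-structures}, J. Reine Angew. Math. \textbf{490} (1997), 55--64.

\bibitem{HR04} J.-M. Hwang and S. Ramanan, \emph{Hecke curves and Hitchin discriminant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 801--817.

\bibitem{KR71} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

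\bibitem{L88} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. \textbf{57} (1988), 647--671.

\bibitem{S74} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{WW} J. Wang and X. Wen, \emph{Stability of representation cohomology sheaves on moduli spaces of bundles}, arXiv:2610.01481 (2026).

\end{thebibliography}

\end{document}
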